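\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}

\def\pd{\operatorname{pd}}
\def\Ext{\operatorname{Ext}}
\def\Hom{\operatorname{Hom}}
\def\Tor{\operatorname{Tor}}
\def\Spec{\operatorname{Spec}}
\def\depth{\operatorname{depth}}
\def\Coker{\operatorname{Coker}}
\newcommand{\fka}{\mathfrak{a}}
\newcommand{\fkm}{\mathfrak{m}}
\newcommand{\fkn}{\mathfrak{n}}
\newcommand{\fkp}{\mathfrak{p}}
\newcommand{\fkq}{\mathfrak{q}}
\newcommand{\fkM}{\mathfrak{M}}
\newcommand{\fkP}{\mathfrak{P}}
\newcommand{\fkQ}{\mathfrak{Q}}

\title[The Auslander-Reiten conjecture for flat extensions and monomials]{The Auslander-Reiten conjecture for flat extensions and for monomials in a regular sequence}
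\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be a complete local ring and $Q$ an ideal generated by a regular sequence of length $n$. Kumashiro proved that the Auslander-Reiten conjecture for $S$ is equivalent to that for $S/Q^\ell$, provided that $S$ is Gorenstein and $\ell\le n$. We remove both restrictions, and replace $Q^\ell$ by an arbitrary proper ideal generated by monomials in the sequence. The main step is an ascent theorem for flat local homomorphisms, which applies when the residue fields agree and the closed fiber is normal or, more generally, a complete intersection at each prime of depth at most one. It also gives the equivalence for all licci ideals and for ideals of minors of any size having the generic grade. Completeness can be weakened to being excellent and Henselian.
\end{abstract}

\maketitle

\section{Introduction}\label{section1}

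This paper concerns the behavior of the following conjecture under change of rings. Here $R$ is a commutative Noetherian ring.

\begin{conj}(\cite{AR})
A finitely generated $R$-module $M$ with $\Ext_R^i(M,M\oplus R)=0$ for every $i>0$ is projective.
\end{conj}

The conjecture was first posed for Artin algebras, where a counterexample has recently been announced \cite{OAI}. Among commutative rings, it is known for complete intersections \cite{ADS}. After work of Huneke and Leuschke \cite{HL}, Araya \cite{Ara}, and Kimura, Otake, and Takahashi \cite{KOT}, it was proved for all normal rings by Kimura \cite{Ki}.

Let $S$ be a complete local ring and $Q$ an ideal generated by a regular sequence of length $n$. The lifting theorem of \cite{ADS} shows that the conjectures for $S$ and for $S/Q$ are equivalent. Kumashiro \cite[Theorem 2.6]{Ku} extended this to $S/Q^\ell$ when $S$ is Gorenstein and $\ell\le n$. For Gorenstein $S$, he deduced the same equivalence for the maximal minors of an $s\times t$ matrix whose entries form a regular sequence, when $2s\le t+1$ (\cite[Proposition 2.11]{Ku}). Dey, Kumashiro, and Sarkar \cite{DKS} obtained the analogues for the generalized Auslander-Reiten condition, under the same Gorenstein and numerical hypotheses. They also showed that the conjecture descends along every local homomorphism of finite flat dimension. The difficulty therefore lies in the ascent.

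Our first theorem covers every exponent, needs no Gorenstein or Cohen-Macaulay hypothesis, and allows all monomial ideals. Recall that complete local rings are excellent and Henselian.

\begin{thm}{\rm (Theorem \ref{mono})}\label{intro1}
Let $S$ be an excellent Henselian local ring and $I$ a proper ideal generated by monomials in a regular sequence on $S$. Then the Auslander-Reiten conjectures for $S$ and for $S/I$ are equivalent. In particular, this is so for $I=Q^\ell$ and every $\ell\ge1$.
\end{thm}

The proof passes through an ascent theorem for flat families, which need not be trivial or graded.

\begin{thm}{\rm (Corollary \ref{flat2})}\label{intro2}
Let $S\to R$ be a flat local homomorphism of excellent local rings inducing an isomorphism of residue fields, where $S$ is Henselian. Let $F$ be the closed fiber, and suppose that $F_\fkp$ is a complete intersection whenever $\depth F_\fkp\le1$; for instance, $F$ may be any normal ring. Then the Auslander-Reiten conjectures for $S$ and for $R$ are equivalent.
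\end{thm}

When $S$ is a field this follows from \cite{Ki}, and we use the freeness criterion of that paper. To apply the criterion in general, one needs the conjecture for certain localizations of $R$. These are as singular as $S$, and their residue fields are usually transcendental over that of $S$. We handle them by showing that a module without first self-extensions descends along a regular homomorphism, up to a finite flat extension of the base (Proposition \ref{rigid}). Theorem \ref{intro2} has the following further consequence.

\begin{thm}{\rm (Theorem \ref{detlicci})}\label{intro3}
Let $S$ be an excellent Henselian local ring and $I$ a proper ideal. Suppose either that $I$ is licci, or that $I$ is generated by the $r\times r$ minors of an $s\times t$ matrix and has grade $(s-r+1)(t-r+1)$. Then the Auslander-Reiten conjectures for $S$ and for $S/I$ are equivalent.
\end{thm}

For the powers $Q^\ell$ we prove more. Over a complete ring the modules in question lift to $S$, and the bound $\ell\le n$ can also be removed from \cite[Theorem 4.8]{DKS}; see Corollary \ref{powers}. We do not prove Theorem \ref{intro1} for arbitrary local rings. Proposition \ref{sharp} shows that such an extension, even for a single exponent $\ell$, would imply the conjecture for every Artinian local ring containing a field.

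We use the following conventions. Rings are commutative and Noetherian, modules are finitely generated, and a regular sequence on a local ring lies in the maximal ideal. We call an $R$-module $M$ {\it self-orthogonal} if $\Ext_R^{>0}(M,M\oplus R)=0$. The symbols $\Ext^{\gg0}=0$ and $\Tor_{\gg0}=0$ mean vanishing in all large degrees. Over a local ring, $\Omega^iM$ is the $i$th syzygy in a minimal free resolution of $M$, and $\mu(M)$ is the minimal number of generators. Throughout, $(S,\fkn,k)$ is a local ring. For an $S$-algebra $R$, we identify the primes of $R/\fkn R$ with the primes of $R$ containing $\fkn R$.

\section{Flat extensions, determinantal ideals, and licci ideals}\label{section2}

In this section we prove Theorems \ref{intro2} and \ref{intro3}. We begin with the known facts that will be used repeatedly.

\begin{lem}\label{known}
Let $R$ be a local ring, and let $M$ and $N$ be $R$-modules.
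\begin{enumerate}[{\rm (1)}]
\item Syzygies and flat base changes of self-orthogonal modules are self-orthogonal.
\item Let $R\to R'$ be flat and local. If $M\otimes_RR'$ is self-orthogonal, then so is $M$. If $M\otimes_RR'\cong N\otimes_RR'$, then $M\cong N$. The conjecture for $R'$ implies that for $R$.
\item Let $R$ be complete and $\mathbf y$ a regular sequence on $R$. Every self-orthogonal $R/(\mathbf y)$-module is isomorphic to $L/\mathbf yL$ for a self-orthogonal $R$-module $L$. The conjectures for $R$ and for $R/(\mathbf y)$ are equivalent.
\item Let $S\to R$ be flat and local. If a sequence $\mathbf y$ in $R$ is regular on $R/\fkn R$, then it is regular on $R$, and $R/(\mathbf y)$ is flat over $S$.
\item If $\depth R\ge2$, and $M$ is self-orthogonal and locally free on the punctured spectrum, then $M$ is free.
\end{enumerate}
\end{lem}

\begin{proof}
Assertions (1) and (2) follow from dimension shifting and flat base change, except for the statement on isomorphisms, which is \cite[(2.5.8)]{EGA}. For (3), see \cite[Proposition 1.7]{ADS} and \cite[Proposition 2.2 and its proof]{Ku}. Assertion (4) is \cite[Corollary to Theorem 22.5]{Mat}, and (5) is contained in \cite[Proposition 2.8(2)]{Ki}.
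\end{proof}

Kimura's criterion (5) can be checked on the closed fiber.

\begin{lem}\label{fiberwise}
Let $S\to R$ be a flat local homomorphism with closed fiber $F$, and let $M$ be a self-orthogonal $R$-module. If $M_\fkp$ is free for all $\fkp\in\Spec F$ with $\depth F_\fkp\le1$, then $M$ is free.
\end{lem}

\begin{proof}
Assume that $M$ is not free. Localize at a prime which is minimal among the primes of $F$ where $M$ is not free. We may then assume that $\depth F\ge2$ and that the non-free locus $V(J)\subseteq\Spec R$ of $M$ meets $\Spec F$ exactly in the closed point. Thus $J$ contains a sequence of length two which is regular on $F$, and hence on $R$. For a minimal prime $\fkq$ of $J$ we get $\depth R_\fkq\ge2$, and $M_\fkq$ contradicts Lemma \ref{known}(5).
\end{proof}

The next lemma is a form of the uniqueness of liftings (cf. \cite{ADS}).

\begin{lem}\label{constant}
Let $R=S[[X_1,\dots,X_m]]/\fka$, where $\fka$ is a proper ideal, possibly zero, generated by monomials in the variables. Set $I=(X_1,\dots,X_m)R$, so that $R/I=S$. Let $L$ be an $R$-module with $\Tor_1^R(L,S)=0$, and set $N=L/IL$. Then each $I^aL/I^{a+1}L$ is a finite direct sum of copies of $N$. If $\Ext_S^1(N,N)=0$, then $L\cong N\otimes_SR$.
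\end{lem}

\begin{proof}
Each $I^a/I^{a+1}$ is $S$-free. Hence $\Tor^R_1(L,R/I^a)=0$ for all $a$, and $I^aL/I^{a+1}L\cong N\otimes_SI^a/I^{a+1}$. If $\Ext^1_S(N,N)=0$, the identity of $N$ lifts successively to $S$-linear maps $N\to L/I^aL$. Since $L$ is $I$-adically complete, we obtain a map $N\otimes_SR\to L$ which is bijective modulo $I$. It is surjective by Nakayama's lemma. Its kernel $K$ satisfies $K/IK=0$ because $\Tor_1^R(L,S)=0$, so $K=0$.
\end{proof}

\begin{defn}
Let $S\to R$ be a flat local homomorphism and $M$ an $R$-module. A {\it model} of $M$ over $S$ is a triple $(S_1,N,\fkM)$ such that
\begin{enumerate}[{\rm (i)}]
\item $S_1$ is an $S$-algebra, free of finite rank as an $S$-module, and $S_1/\fkn S_1$ is a field;
\item $N$ is an $S_1$-module and $\fkM$ is a maximal ideal of $S_1\otimes_SR$;
\item $(S_1\otimes_SM)_\fkM\cong(N\otimes_SR)_\fkM$ as $(S_1\otimes_SR)_\fkM$-modules.
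\end{enumerate}
\end{defn}

Note that $S_1$ is local, and that $(S_1\otimes_SR)_\fkM$ is flat and local over both $S_1$ and $R$. Recall that a homomorphism is {\it regular} if it is flat with geometrically regular fibers. The following proposition is our main tool. It is inspired by Voigt's lemma that modules without self-extensions have open orbits. For an earlier use of approximation in descent from the completion, see \cite{CS}.

\begin{prop}\label{rigid}
Let $S$ be Henselian and $S\to P$ a regular local homomorphism. Every $P$-module $M$ with $\Ext^1_P(M,M)=0$ has a model over $S$.
\end{prop}

\begin{proof}
Choose an exact sequence $P^c\to P^b\to P^a\to M\to0$. By Popescu's theorem (\cite{Po}, \cite[Tag 07GC]{St}), $P$ is a filtered colimit of smooth $S$-algebras. Hence there are a smooth $S$-algebra $T$, an $S$-algebra map $T\to P$, and a complex $T^c\to T^b\to T^a$ whose base change is $P^c\to P^b\to P^a$. Set $L=\Coker(T^b\to T^a)$.

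The smooth $P$-algebra $T'=T\otimes_SP$ has a retraction $\psi:T'\to P$. Let $\fkP$ be the inverse image of the maximal ideal of $P$. By smoothness, the completion of $T'$ along $\ker\psi$ is a power series ring $P[[\mathbf u]]$, in which $\psi$ becomes reduction modulo $(\mathbf u)$. This ring is flat and local over $T'_\fkP$.

Set $L'=L\otimes_TP[[\mathbf u]]$. Then $L'/\mathbf uL'\cong M$. Every element of $\ker(P^b\to P^a)$ comes from $P^c$, and therefore lifts to $\ker(P[[\mathbf u]]^b\to P[[\mathbf u]]^a)$. This says that $\Tor_1^{P[[\mathbf u]]}(L',P)=0$. By Lemma \ref{constant} we get $L'\cong M\otimes_PP[[\mathbf u]]$. By Lemma \ref{known}(2), the modules $L\otimes_TT'$ and $M\otimes_PT'$ are isomorphic at $\fkP$. Hence there is $g\in T'\setminus\fkP$ with
\begin{equation}\label{spread}
L\otimes_TT'_g\cong M\otimes_PT'_g.
\end{equation}

Let $K$ be the residue field of $P$. The open subset $D(g)$ of $\Spec(T\otimes_SK)$ contains $\fkP$. The projection $\Spec(T\otimes_SK)\to\Spec(T\otimes_Sk)$ is open, as is every base change of a field extension. Since $T\otimes_Sk$ is of finite type over $k$, some $\fkQ\in D(g)$ lies over a maximal ideal $\fkq$ of $T\otimes_Sk$.

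Choose a sequence $\mathbf t$ in $T$ which maps to a regular system of parameters of $(T\otimes_Sk)_\fkq$, and set $S_1=T_\fkq/(\mathbf t)$. Then $S_1$ is flat over $S$ by Lemma \ref{known}(4), and $S_1/\fkn S_1$ is a finite field extension of $k$. In particular, $T/(\mathbf t)$ is quasi-finite over $S$ at $\fkq$. Since $S$ is Henselian, $S_1$ is finite over $S$ (\cite[Tag 04GG]{St}), and hence free.

The prime $\fkQ$ defines a maximal ideal $\fkM$ of $S_1\otimes_TT'=S_1\otimes_SP$ not containing the image of $g$. Set $N=L\otimes_TS_1$. Base change of \eqref{spread} along $T'_g\to(S_1\otimes_SP)_\fkM$ shows that $(S_1,N,\fkM)$ is a model of $M$.
\end{proof}

For Henselian rings whose completion is an isolated singularity, the following equivalence is \cite[Corollary 4.11]{BHST}.

\begin{cor}\label{completion}
If $S$ is excellent and Henselian, then the Auslander-Reiten conjectures for $S$ and for $\widehat S$ are equivalent.
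\end{cor}

\begin{proof}
Assume the conjecture for $S$, and let $M$ be a self-orthogonal $\widehat S$-module. As $S\to\widehat S$ is regular, $M$ has a model $(S_1,N,\fkM)$. The ring $S_1\otimes_S\widehat S$ is local, so $M^{\oplus e}\cong N\otimes_S\widehat S$ as $\widehat S$-modules, where $e$ is the rank of $S_1$. By Lemma \ref{known}(2), $N$ is self-orthogonal over $S$. Hence $N$ is $S$-free, and $M$ is free. The converse is in Lemma \ref{known}(2).
\end{proof}

For complete $S$, we call an $S$-algebra {\it admissible} if it is flat over $S$ and essentially of finite type over some power series ring $S[[X_1,\dots,X_m]]$. This property is preserved by localization and by finite local extension of the base.

\begin{prop}\label{ci}
Let $S$ be complete, and let $S\to R$ be a local homomorphism such that $R$ is admissible and $F=R/\fkn R$ is a complete intersection. Let $M$ be a self-orthogonal $R$-module.
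\begin{enumerate}[{\rm (1)}]
\item $M$ has a model over $S$.
\item Let $N_0$ be an $S$-module. If $M_\fkp\cong N_0\otimes_SR_\fkp$ for some $\fkp\in\Spec F$, then $M\cong N_0\otimes_SR$.
\end{enumerate}
\end{prop}

\begin{proof}
(1): Write $\widehat R=P/J$, where $P$ is the completion of a local ring of a polynomial ring over $S[[X_1,\dots,X_m]]$. Algebras essentially of finite type over complete local rings are excellent, so $S\to P$ is a composite of regular homomorphisms. Since $\widehat R$ is $S$-flat, $J/\fkn J$ is the kernel of $P/\fkn P\to\widehat F$. This kernel is generated by a regular sequence, because $P/\fkn P$ is regular and $\widehat F$ is a complete intersection. By Nakayama's lemma and Lemma \ref{known}(4), $J$ is generated by a regular sequence on $P$.

By Lemma \ref{known}(3), $\widehat M$ lifts to a self-orthogonal $P$-module, which has a model by Proposition \ref{rigid}. Reducing modulo $J$ gives a model $(S_1,N,\fkM')$ of $\widehat M$. Let $\fkM$ be the contraction of $\fkM'$ to $S_1\otimes_SR$. Applying Lemma \ref{known}(2) to $(S_1\otimes_SR)_\fkM\to(S_1\otimes_S\widehat R)_{\fkM'}$, we see that $(S_1,N,\fkM)$ is a model of $M$.

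(2): Take a model as in (1) and set $R_2=(S_1\otimes_SR)_\fkM$, so that $M\otimes_RR_2\cong N\otimes_{S_1}R_2$. By faithful flatness there is a prime $\fkP$ of $R_2$ over $\fkp$. It contains $\fkn S_1$, so $S_1\to(R_2)_\fkP$ is flat and local. The $S_1$-modules $N$ and $N_0\otimes_SS_1$ become isomorphic over $(R_2)_\fkP$, and are therefore isomorphic. It follows that $M\otimes_RR_2\cong N_0\otimes_SR_2$, whence $M\cong N_0\otimes_SR$.
\end{proof}

\begin{thm}\label{flat}
Let $S$ be complete and $S\to R$ a local homomorphism with $R$ admissible. Suppose that $F=R/\fkn R$ satisfies the following conditions.
\begin{enumerate}[{\rm (i)}]
\item $F_\fkp$ is a complete intersection whenever $\depth F_\fkp\le1$.
\item $\Spec(F\otimes_kk')$ is connected for every finite field extension $k'/k$.
\end{enumerate}
Then the Auslander-Reiten conjectures for $S$ and for $R$ are equivalent.
\end{thm}

\begin{proof}
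By Lemma \ref{known}(2), only the ascent needs proof. Assume the conjecture for $S$, and let $M$ be a self-orthogonal $R$-module. Fix a minimal prime $\fkp$ of $F$. We first show that $M_\fkp$ is free.

By (i) and Proposition \ref{ci}(1), $M_\fkp$ has a model $(S_1,N,\fkM)$. Set $k_1=S_1/\fkn S_1$ and
\[
R_1=S_1\otimes_SR,\qquad M_1=S_1\otimes_SM,\qquad F_1=R_1/\fkn R_1=k_1\otimes_kF.
\]
Then $R_1$ is admissible over $S_1$, and $M_1$ is self-orthogonal. The map $F\to F_1$ is flat. Its fibers are Artinian and locally complete intersections, since $k_1/k$ is a tower of simple extensions. Hence $F_1$ satisfies (i), by the depth formula for flat maps and \cite{Av}. Consider the set
\[
W=\{\fkP\in\Spec F_1\mid (M_1)_\fkP\cong N\otimes_{S_1}(R_1)_\fkP\}.
\]

\begin{claim}\label{claim1}
$W$ contains every minimal prime of $F_1$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim1}]
The set $W$ is nonempty by the choice of the model, and it is closed under passing to smaller primes of $F_1$. Let $V_1$ be the union of the irreducible components of $\Spec F_1$ whose generic points lie in $W$, and let $V_2$ be the union of the other components. Then $V_1\ne\emptyset$.

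Suppose that $\fkQ\in V_1\cap V_2$ and $\depth(F_1)_\fkQ\le1$. Proposition \ref{ci}(2), applied to $S_1\to(R_1)_\fkQ$, gives $\fkQ\in W$. Then a generic point of $V_2$ lies in $W$, a contradiction. So $F_1$ has depth at least two at every point of $V_1\cap V_2$.

By Hartshorne's theorem \cite[Proposition 2.1]{Har}, a connected Noetherian scheme stays connected after removing a closed set of points of depth at least two. In view of (ii), the set $(V_1\setminus V_2)\sqcup(V_2\setminus V_1)$ is connected. This forces $V_2=\emptyset$.
\end{proof}

The ring $S_1\otimes_S\widehat{R_\fkp}$ is the product of the completions of $R_1$ at the primes over $\fkp$, all of which are minimal primes of $F_1$. Claim \ref{claim1} therefore gives
\[
N\otimes_S\widehat{R_\fkp}\cong S_1\otimes_S\widehat{M_\fkp}\cong(\widehat{M_\fkp})^{\oplus e}
\]
as $\widehat{R_\fkp}$-modules, where $e$ is the rank of $S_1$. Since $S\to\widehat{R_\fkp}$ is flat and local, $N$ is self-orthogonal as an $S$-module. Thus $N$ is $S$-free, and $M_\fkp$ is free.

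Now let $\fkq\in\Spec F$ with $\depth F_\fkq\le1$. As $\fkq$ contains a minimal prime of $F$, Proposition \ref{ci}(2) applies to $S\to R_\fkq$ with $N_0$ free, and shows that $M_\fkq$ is free. Hence $M$ is free by Lemma \ref{fiberwise}.
\end{proof}

\begin{cor}\label{flat2}
Let $S\to R$ be a flat local homomorphism of excellent local rings inducing an isomorphism of residue fields, where $S$ is Henselian. If the closed fiber $F$ satisfies Theorem \ref{flat}{\rm (i)}, then the Auslander-Reiten conjectures for $S$ and for $R$ are equivalent.
\end{cor}

\begin{proof}
The ring $\widehat R$ is flat over $\widehat S$ and is a quotient of a power series ring over $\widehat S$. Since $F\to\widehat F$ is regular, $\widehat F$ satisfies (i). It satisfies (ii) because $\widehat F\otimes_kk'$ is local. The conjecture thus passes from $S$ to $\widehat S$ by Corollary \ref{completion}, and from $\widehat S$ to $\widehat R$ by Theorem \ref{flat}. It passes from $\widehat R$ to $R$, and from $R$ to $S$, by Lemma \ref{known}(2).
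\end{proof}

We turn to determinantal rings. Let $1\le r\le\min\{s,t\}$, let $\mathbf X$ be an $s\times t$ matrix of variables over a ring $A$, and let $\mathbb I_r(\mathbf X)$ be its ideal of $r\times r$ minors. By \cite{HE}, this ideal of $A[\mathbf X]$ is perfect of grade $(s-r+1)(t-r+1)$, and the quotient is a normal domain if $A$ is a field. The quotient is always flat over $A$; see \cite{BV}. The next result extends \cite[Theorem 2.16]{Ku}, where $A$ is locally a complete intersection, $r=s$, and $2s\le t+1$.

\begin{cor}
Suppose that the Auslander-Reiten conjecture holds for $\widehat{A_\fkq}$ for all $\fkq\in\Spec A$. Then it holds for $A[\mathbf X]/\mathbb I_r(\mathbf X)$ for all $r$, $s$, $t$.
\end{cor}

\begin{proof}
A local ring of $A[\mathbf X]/\mathbb I_r(\mathbf X)$ at a prime over $\fkq$ has a flat local extension $R$ which is a localization of $\widehat{A_\fkq}[\mathbf X]/\mathbb I_r(\mathbf X)$. The closed fiber of $\widehat{A_\fkq}\to R$ is normal, and remains a domain after every finite extension of the base field. Apply Theorem \ref{flat} and Lemma \ref{known}(2).
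\end{proof}

To pass to quotients of $S$, we use two standard facts about a perfect ideal $J$ of grade $g\ge1$ in a local ring $P$. Let $\mathbb F$ be the minimal free resolution of $P/J$, and let $P\to P'$ be a local homomorphism.
\begin{enumerate}[(P1)]
\item If $JP'$ has grade at least $g$, then $\mathbb F\otimes_PP'$ is acyclic and $JP'$ is perfect of grade $g$ (\cite[(3.5) Theorem]{BV}).
\item Let $\boldsymbol\beta$ be a regular sequence of length $g$ in $J$. Then $(\boldsymbol\beta):J$ is perfect of grade $g$ unless it is the unit ideal. If $\boldsymbol\beta$ is regular on $P'$, then $((\boldsymbol\beta):J)P'=\boldsymbol\beta P':JP'$.
\end{enumerate}
Fact (P2) is the mapping cone construction of \cite[Proposition 2.6]{PS}. Indeed, the dual of a comparison map from the Koszul complex of $\boldsymbol\beta$ to $\mathbb F$ lifts the inclusion of $\Ext_P^g(P/J,P)\cong((\boldsymbol\beta):J)/(\boldsymbol\beta)$ in $P/(\boldsymbol\beta)$. Its cone resolves $P/((\boldsymbol\beta):J)$, and the last differential of the cone splits. By (P1), the construction commutes with the base change.

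A proper ideal is {\it licci} if it is obtained from an ideal generated by a regular sequence, of length $g$ say, by finitely many links $I\mapsto(\boldsymbol\alpha):I$, where $\boldsymbol\alpha$ is a regular sequence of length $g$ in $I$.

\begin{thm}\label{detlicci}
Let $S$ be excellent and Henselian, and let $I$ be a proper ideal of grade $g$ satisfying one of the following conditions.
\begin{enumerate}[{\rm (1)}]
\item $I=\mathbb I_r(a_{ij})$ for an $s\times t$ matrix $(a_{ij})$ over $S$, and $g=(s-r+1)(t-r+1)$.
\item $I$ is licci.
\end{enumerate}
Then the Auslander-Reiten conjectures for $S$ and for $S/I$ are equivalent.
\end{thm}

\begin{proof}
We may assume that $g\ge1$. By Corollary \ref{completion}, applied to $S$ and to $S/I$, we may also assume that $S$ is complete. Consider the following condition on $I$.
\begin{enumerate}
\item[(D)] There is a perfect ideal $J$ of grade $g$ in a power series ring $P=S[[\mathbf X]]$ whose image in $P/(\mathbf X)=S$ is $I$, and whose image $\overline J$ in $k[[\mathbf X]]$ has height $g$ and is generated by $g$ elements at each prime of $V(\overline J)$ of height at most $g+1$.
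\end{enumerate}
Suppose that (D) holds. By (P1), $\Tor^P_{>0}(P/J,P/\fkn P)=0$ and $\Tor^P_{>0}(P/J,P/(\mathbf X))=0$. So $P/J$ is flat over $S$, and $\mathbf X$ is regular on $P/J$. The closed fiber $k[[\mathbf X]]/\overline J$ is Cohen-Macaulay and a complete intersection in codimension one. The assertion then follows from Corollary \ref{flat2} and Lemma \ref{known}(3). It remains to verify (D).

(1): Take $J=\mathbb I_r(a_{ij}+X_{ij})$. Then $k[[\mathbf X]]/\overline J$ is the completion of a local ring of a generic determinantal ring over $k$, so it is normal.

(2): If $I=(x_1,\dots,x_g)$ is generated by a regular sequence, take $J=(x_1+X_1,\dots,x_g+X_g)$. It now suffices to show that (D) passes from $I$ to a proper link $I'=(\boldsymbol\alpha):I$. We use the generic links of Huneke and Ulrich \cite{HU}. Write $J=(f_1,\dots,f_m)$ and $\alpha_i=\sum_jb_{ij}f_j(0)$ with $b_{ij}\in S$. In $P'=P[[\mathbf Y]]$, set
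\[
\beta_i=\sum_{j=1}^m(b_{ij}+Y_{ij})f_j\quad(1\le i\le g),\qquad J'=(\boldsymbol\beta):JP'.
\]

We first work in $B=k[[\mathbf X]][\mathbf Y]$, over which $P'/\fkn P'$ is flat. Every prime of $B$ containing $\boldsymbol\beta$ has height at least $g$. Indeed, either it contains $\overline J$, or it misses some $f_j$; and after inverting $f_j$, the $\beta_i$ can replace the variables $Y_{1j},\dots,Y_{gj}$. Hence $\boldsymbol\beta$ is regular on $P'/\fkn P'$, and so on $P'$. By (P2), the image of $J'$ in $S$ is $I'$, the ideal $J'$ is perfect of grade $g$, and its image in $P'/\fkn P'$ has height $g$ and is extended from $L=\boldsymbol\beta B:\overline JB$.

It remains to show that $L_\fkP$ is generated by $g$ elements for each prime $\fkP\supseteq L$ of height at most $g+1$. If $\overline J\not\subseteq\fkP$, then $L_\fkP=\boldsymbol\beta B_\fkP$. Otherwise, set $\fkp=\fkP\cap k[[\mathbf X]]$. By (D) we may assume that $\overline J_\fkp=(f_1,\dots,f_g)$. Then $\beta_i=\sum_{j\le g}Z_{ij}f_j$, where the entries of the $g\times g$ matrix $\mathbf Z$ are part of a system of variables of $k[[\mathbf X]]_\fkp[\mathbf Y]$ over $k[[\mathbf X]]_\fkp$. If $g\ge2$, the ideal $(f_1,\dots,f_g)+\mathbb I_{g-1}(\mathbf Z)$ has height $g+4$, so some minor of size $g-1$ is a unit at $\fkP$. Thus, for every $g$, the matrix $\mathbf Z$ is equivalent over $B_\fkP$ to a diagonal matrix with entries $1,\dots,1,z$. So there is a regular sequence $h_1,\dots,h_g$ generating $\overline JB_\fkP$ such that $\boldsymbol\beta B_\fkP=(h_1,\dots,h_{g-1},zh_g)$. This gives $L_\fkP=(h_1,\dots,h_{g-1},z)$.
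\end{proof}

\section{Ideals generated by monomials in a regular sequence}\label{section3}

In this section we prove Theorem \ref{intro1}. For a simplicial complex $\Delta$ on the vertices $1,\dots,m$, let $S[[\Delta]]$ be the quotient of $S[[X_1,\dots,X_m]]$ by the squarefree monomials supported on the non-faces of $\Delta$. Polarization reduces the problem to these rings. Their closed fibers need not satisfy Theorem \ref{flat}(i), because $\Delta$ may have disconnected links. We treat those links by means of the following notion.

\begin{defn}
A proper ideal $I$ of a local ring $R$ is {\it doubling} if $I\oplus I$ is isomorphic to a direct summand of $\Omega^2I$.
\end{defn}

Part (1) below is a relative form of the syzygy decomposition over fiber products in \cite{DK}. Over a field, the conjecture for such rings was proved in \cite{NS}.

\begin{lem}\label{doubling}
The following ideals are doubling.
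\begin{enumerate}[{\rm (1)}]
\item The ideal $I$ generated by the variables in $R=S[[\Gamma]]$, where $\Gamma$ is disconnected and has at least three vertices.
\item The ideal $QR$ of $R=S/Q^\ell$, where $\ell\ge2$ and $Q$ is generated by a regular sequence $x_1,\dots,x_n$ with $n\ge2$.
\end{enumerate}
\end{lem}

\begin{proof}
(1): Divide the variables into nonempty sets $Y_1,\dots,Y_a$ and $Z_1,\dots,Z_b$ with $Y_iZ_j=0$ for all $i,j$. Let $I_1$ and $I_2$ be the ideals they generate, so that $R=S\oplus I_1\oplus I_2$ and $I=I_1\oplus I_2$. The kernel of the minimal cover $R^a\to I_1$ lies in $I_1^{\oplus a}\oplus I_2^{\oplus a}$ and contains $I_2^{\oplus a}$. So $I_2^{\oplus a}$ is a direct summand of $\Omega I_1$. Likewise $I_1^{\oplus b}$ is a direct summand of $\Omega I_2$. Hence $I^{\oplus ab}$ is a direct summand of $\Omega^2I$, and $ab\ge2$.

(2): Set $A=S/Q$. Then $\Omega^2A$ is the kernel of $(x_1,\dots,x_n):R^n\to R$. The rule $(\overline{r_i})\mapsto\sum r_ix_i$ defines an $R$-linear map $\Omega^2A\to Q^\ell/Q^{\ell+1}$, whose target is $A$-free of rank at least two. Its restriction to the $A$-module $(Q^{\ell-1}R)^{\oplus n}$ is surjective, so the map splits. Thus $A\oplus A$ is a direct summand of $\Omega^2A$. Taking one more syzygy gives the assertion.
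\end{proof}

The next argument is a variant of the length count in the proof of \cite[Theorem 2.6]{Ku}. Working with a direct summand avoids the numerical restriction there, and counting generators avoids the reduction to Artinian rings.

\begin{lem}\label{decay}
Let $I$ be a doubling ideal of a local ring $R$. If $\Ext_R^{\gg0}(M,L)=0$ and $\Tor^R_{>0}(L,R/I)=0$, then $\Ext_R^{\gg0}(M,L/IL)=0$.
\end{lem}

\begin{proof}
We have $L\otimes_RI\cong IL$, and there are exact sequences
\[
0\to L\otimes_R\Omega^{j+1}I\to L^{\oplus b_j}\to L\otimes_R\Omega^jI\to0\qquad(j\ge0).
\]
Hence $\Ext^i_R(M,IL)\cong\Ext_R^{i+2}(M,L\otimes_R\Omega^2I)$ for large $i$. The integers $e_i=\mu(\Ext^i_R(M,IL))$ thus satisfy $e_i\ge2e_{i+2}$ for large $i$, so they are eventually zero. Now use $0\to IL\to L\to L/IL\to0$.
\end{proof}

When $R/I$ is Gorenstein, duality turns the eventual vanishing of $\Ext_R(M,R/I)$ into that of $\Tor^R(M,R/I)$. In general we use instead the principle that a module without first self-extensions is invariant under rescaling the variables. Compare the gradability of rigid modules in characteristic zero in \cite{KMV}.

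\begin{prop}\label{exttor}
Let $S$ be complete, and let $R$ and $I$ be as in Lemma \ref{constant}. If $\Ext^1_R(M,M)=0$ and $\Ext_R^{\gg0}(M,S)=0$, then $\Tor^R_{\gg0}(M,S)=0$.
\end{prop}

\begin{proof}
Let $\sigma$ be the $S[[u]]$-automorphism of $R[[u]]$ given by $X_i\mapsto(1+u)X_i$. It is the identity modulo $u$. By Lemma \ref{constant}, applied to $R\to R[[u]]$, the twist of $M[[u]]$ by $\sigma$ is isomorphic to $M[[u]]$. In other words, $M[[u]]$ has a $\sigma$-semilinear bijection.

Let $S'$ be the completion of $S[[u]]_{\fkn S[[u]]}$; its residue field is $k((u))$. The ring $R'=S'[[\mathbf X]]/\fka$ is the completion of $R[[u]]$ at the $\sigma$-stable prime $(\fkn,\mathbf X)$. So $R\to R'$ is flat and local, $S\otimes_RR'=S'$, and the semilinear bijection extends to $M\otimes_RR'$. By faithful flatness we may replace $S$, $R$, $M$ by $S'$, $R'$, $M\otimes_RR'$. We then have
\begin{itemize}
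\item a unit $\lambda\in S$ whose residue class, also written $\lambda$, has infinite order in $k^\times$;
\item the $S$-automorphism $\sigma$ of $R$ with $\sigma(X_i)=\lambda X_i$;
\item a $\sigma$-semilinear bijection $\theta:M\to M$.
\end{itemize}

Lift $\theta$ to a $\sigma$-semilinear chain map of the minimal free resolution $\mathbb F$ of $M$. It induces an $S$-linear endomorphism $\theta$ of $C=\mathbb F\otimes_RS$. Regard $C$ as a complex of $S[t]$-modules, with $t$ acting as $\theta$. Since finite $S$-algebras are products of local rings, we have
\[
C=\bigoplus_fC(f),
\]
where $f$ runs over the monic irreducible polynomials in $k[t]$, and $C(f)$ is the localization of $C$ at the maximal ideal $(\fkn,f)$. In each degree, only finitely many summands are nonzero.

\begin{claim}\label{claim2}
$C(f)=0$ for all but finitely many $f$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim2}]
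Choose $c$ with $\Ext_R^{>c}(M,S)=0$, so that $\Hom_S(C,S)$ is exact in degrees greater than $c$. Suppose that $C(f)\ne0$. It is a minimal complex of free $S$-modules, so $k\otimes_SC(f)$ is a nonzero direct sum of shifts of $k$. As $\Ext_S^{\depth S}(k,S)\ne0$, we get
\[
\mathbf R\!\Hom_S(k,\Hom_S(C(f),S))\simeq\mathbf R\!\Hom_S(k\otimes_SC(f),S)\not\simeq0.
\]
Hence $\Hom_S(C(f),S)$ is not exact, and $C(f)$ has a nonzero term in some degree at most $c$. Only finitely many $f$ have this property.
\end{proof}

\begin{claim}\label{claim3}
For each $f$, we have $H_i(C(f))=0$ for all large $i$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim3}]
Let $\fkm$ be the maximal ideal of $R$. For an $R$-module $V$ with a $\sigma$-semilinear endomorphism, let $E(V)\subseteq\overline k$ be the set of eigenvalues of the induced $k$-linear map on $V/\fkm V$. The eigenvalues of $\sigma$ on $\fkm/\fkm^2$ lie in $\{1,\lambda\}$. So the eigenvalues on each $\fkm^aV/\fkm^{a+1}V$ lie in $\bigcup_{j\ge0}\lambda^jE(V)$. If $Z\subseteq V$ is a stable submodule, then by the Artin-Rees lemma $Z/\fkm Z$ is a stable subquotient of $V/\fkm^aV$ for large $a$. Therefore
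\begin{equation}\label{eigen}
E(H)\subseteq\bigcup_{j\ge0}\lambda^jE(V)\quad\text{for every stable subquotient $H$ of $V$.}
\end{equation}

The module $S$ has a graded free resolution over $S[\mathbf X]/\fka$ whose $i$th term is finitely generated in degrees at least $i$. Indeed, the graded components of all syzygies are $S$-free, so at each step the generators of lowest degree can be chosen to form an $S$-basis of that component. Extending scalars, we obtain an $R$-free resolution $\mathbb G$ of $S$. Multiplication by $\lambda^j$ in internal degree $j$ defines a $\sigma$-semilinear chain map of $\mathbb G$ lifting the identity of $S$.

The quasi-isomorphisms $C\leftarrow\mathbb F\otimes_R\mathbb G\to M\otimes_R\mathbb G$ commute with the tensor products of the semilinear maps. So $H_i(C)$ is a stable subquotient of $M\otimes_R\mathbb G_i$. The latter is a direct sum of copies of $M$, on each of which the action is $\lambda^j\theta$ for some $j\ge i$. By \eqref{eigen},
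\[
E(H_i(C))\subseteq\bigcup_{j\ge i}\lambda^jE(M).
\]
The set $E(M)$ is finite and does not contain $0$, and $\lambda$ has infinite order. Hence $E(H_i(C))$ contains no root of $f$ for large $i$. For such $i$, Nakayama's lemma gives $H_i(C(f))=0$.
\end{proof}

The two claims show that $\Tor_i^R(M,S)=H_i(C)$ vanishes for large $i$.
\end{proof}

\begin{prop}\label{extended}
Let $S$ be complete, let $R$ and $I$ be as in Lemma \ref{constant}, and suppose that $I$ is doubling. Then every self-orthogonal $R$-module $M$ is isomorphic to $N\otimes_SR$ for a self-orthogonal $S$-module $N$.
\end{prop}

\begin{proof}
By Lemma \ref{known}(2), it suffices to find any $S$-module $N$ with $M\cong N\otimes_SR$. Lemma \ref{decay} with $L=R$ gives $\Ext_R^{\gg0}(M,S)=0$. By Proposition \ref{exttor}, $\Tor^R_{>j}(M,S)=0$ for some $j\ge0$. We argue by induction on $j$.

Let $j=0$ and set $N=M/IM$. Lemma \ref{decay} with $L=M$ gives $\Ext_R^{\gg0}(M,N)=0$. Assume that $\Ext^i_R(M,N)\ne0$ for some $i\ge1$, and take the largest such $i$. By Lemma \ref{constant}, $IM/I^aM$ has a finite filtration with factors $N$. So
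\begin{equation}\label{onto}
\Ext_R^i(M,M/I^aM)\to\Ext^i_R(M,N)
\end{equation}
is surjective for all $a\ge1$.

Let $\mathbb F$ be the minimal free resolution of $M$, and let $\delta$ be the differential of $D=\Hom_R(\mathbb F,M)$. By the Artin-Rees lemma, we can choose $a$ with $\delta(D^i)\cap I^aD^{i+1}\subseteq\delta(ID^i)$. A class in the source of \eqref{onto} is represented by $z\in D^i$ with $\delta z\in I^aD^{i+1}$. Then $z$ is congruent modulo $ID^i$ to a cocycle of $D$, which is a coboundary since $\Ext_R^i(M,M)=0$. So \eqref{onto} is zero, a contradiction. Hence $\Ext^1_S(N,N)\cong\Ext_R^1(M,N)=0$, and $M\cong N\otimes_SR$ by Lemma \ref{constant}.

Let $j>0$. By induction, $\Omega M\cong N'\otimes_SR$ for an $S$-module $N'$. Let $\iota:\Omega M\to R^a$ be the inclusion with cokernel $M$, and let $\alpha:N'\to S^b$ be given by generators of $\Hom_S(N',S)$. Every map $\Omega M\to R$ factors through $\alpha\otimes R$, by flatness. It also factors through $\iota$, since $\Ext^1_R(M,R)=0$. Computing the cokernel of $(\iota,\alpha\otimes R)$ in two ways, we get
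\[
M\oplus R^b\cong R^a\oplus(\Coker\alpha\otimes_SR).
\]
Thus $\Tor^R_{>0}(M,S)=0$, and the case $j=0$ applies.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{mono}
Let $S$ be an excellent Henselian local ring and $x_1,\dots,x_n$ a regular sequence on $S$. The following are equivalent.
\begin{enumerate}[{\rm (1)}]
\item $S$ satisfies the Auslander-Reiten conjecture.
\item $S/I$ satisfies the conjecture for some proper ideal $I$ generated by monomials in $x_1,\dots,x_n$.
\item $S/I$ satisfies the conjecture for every such ideal $I$.
\end{enumerate}
\end{thm}

\begin{proof}
Fix $I$. We show that the conjectures for $S$ and for $S/I$ are equivalent. By Corollary \ref{completion}, we may assume that $S$ is complete.

Let $\fka\subseteq S[[X_1,\dots,X_n]]$ be generated by the corresponding monomials in the variables, and set $T=S[[\mathbf X]]/\fka$. The module $T$ has a finite filtration with factors of the form $S[[\mathbf X]]/(X_i\mid i\in\tau)$. The Koszul homology of $X_1-x_1,\dots,X_n-x_n$ on such a factor is that of $(x_i)_{i\in\tau}$ on $S$, which vanishes in positive degrees. Hence
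\begin{equation}\label{deform}
\text{$X_1-x_1,\dots,X_n-x_n$ is regular on $T$, with quotient $S/I$.}
\end{equation}
By polarization, $T$ is the quotient of some $R=S[[\Delta]]$ by a sequence of differences of variables which is regular on $F=k[[\Delta]]$ (see \cite[Lemma 4.2.16]{BH}), and hence on $R$. By Lemma \ref{known}(3), the conjectures for $S/I$ and for $R$ are equivalent. In view of Lemma \ref{known}(2), it remains to prove the ascent from $S$ to $R$.

Assume the conjecture for $S$, and let $M$ be a self-orthogonal $R$-module. If $\fkp$ is a minimal prime of $F$, then $F_\fkp$ is the fraction field of a power series ring over $k$. So $F_\fkp\otimes_kk'$ is a domain for every finite extension $k'/k$. Theorem \ref{flat} applies to $S\to R_\fkp$, and shows that $M_\fkp$ is free.

Now let $\fkp\in\Spec F$ with $\depth F_\fkp\le1$, and choose a minimal prime $\fkp_0\subseteq\fkp$ of $F$. By Lemma \ref{fiberwise}, it suffices to show that $M_\fkp$ is free. Write $Y_i$ for the variables of $R$. The set $\tau=\{i\mid Y_i\notin\fkp\}$ is a face of $\Delta$; let $\Gamma$ be its link. Let $(S',\fkn',k')$ be the completion of $S[[Y_i\mid i\in\tau]]$ at the contraction of $\fkp$. The ring $S'/\fkn S'$ is regular, and
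\[
\widehat{R_\fkp}\cong S'[[\Gamma]],\qquad \depth F_\fkp=\dim S'/\fkn S'+\depth k'[[\Gamma]].
\]

If $\Gamma$ has at most two vertices, then $\widehat{F_\fkp}\cong(S'/\fkn S')[[\Gamma]]$ is regular or a hypersurface. Since $M_{\fkp_0}$ is free, so is $M_\fkp$ by Proposition \ref{ci}(2).

Suppose that $\Gamma$ has at least three vertices. By Hochster's formula (\cite[Theorem 5.3.8]{BH}), the depth of $k'[[\Gamma]]$ is at least one, and at least two if $\Gamma$ is connected. Hence $\Gamma$ is disconnected and $\fkn S'=\fkn'$. By Lemma \ref{doubling}(1) and Proposition \ref{extended}, we have $\widehat{M_\fkp}\cong N\otimes_{S'}\widehat{R_\fkp}$ for an $S'$-module $N$. Choose a prime $\fkP$ of $\widehat{R_\fkp}$ over $\fkp_0$. It contains $\fkn'$, so $S'\to(\widehat{R_\fkp})_\fkP$ is flat and local. The module $N$ becomes free over the latter ring, because $M_{\fkp_0}$ is free. Hence $N$ is free, and so is $M_\fkp$.
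\end{proof}

\begin{cor}
Let $S$ be a local ring which is either a complete intersection, or excellent and normal. Then the Auslander-Reiten conjecture holds for $S/I$ whenever $I$ is a proper ideal generated by monomials in a regular sequence.
\end{cor}

\begin{proof}
The conjecture holds for $\widehat S$ by \cite{ADS} or \cite[Corollary 1.2]{Ki}. Apply Theorem \ref{mono} to $\widehat S$, and then Lemma \ref{known}(2).
\end{proof}

For powers we obtain two further statements. Following \cite{DKS}, a local ring $R$ satisfies the {\it generalized Auslander-Reiten condition} (GARC) if $\Ext_R^{\gg0}(M,M\oplus R)=0$ implies $\pd_RM<\infty$.

\begin{cor}\label{powers}
Let $Q$ be generated by a regular sequence $x_1,\dots,x_n$ on $S$, and let $\ell\ge1$ be arbitrary.
\begin{enumerate}[{\rm (1)}]
\item If $S$ is complete, then every self-orthogonal $S/Q^\ell$-module is isomorphic to $N/Q^\ell N$ for a self-orthogonal $S$-module $N$.
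\item If $S$ is Gorenstein, not necessarily complete, then $S$ satisfies {\rm (GARC)} if and only if $S/Q^\ell$ does.
\end{enumerate}
\end{cor}

\begin{proof}
By \cite[Corollary 2.5 and Theorem 3.1]{DKS}, (GARC) is unaffected by factoring out a regular sequence, and it descends along local homomorphisms of finite flat dimension. Together with Lemma \ref{known}(3), this lets us assume that $n,\ell\ge2$, and it proves the ``if'' part of (2).

(1): By \eqref{deform} and Lemma \ref{known}(3), the module lifts to a self-orthogonal module over $T=S[[\mathbf X]]/(\mathbf X)^\ell$. The ideal $(\mathbf X)T$ is doubling by Lemma \ref{doubling}(2). By Proposition \ref{extended}, the lift is $N\otimes_ST$ with $N$ self-orthogonal. Reduce modulo the sequence \eqref{deform}.

(2): Suppose that $S$ satisfies (GARC). Then so does the Gorenstein ring $A=S/Q$. Set $R=S/Q^\ell$, and let $M$ be an $R$-module with $\Ext_R^{\gg0}(M,M\oplus R)=0$ and minimal free resolution $\mathbb F$. By Lemmas \ref{doubling}(2) and \ref{decay}, $\Hom_A(\mathbb F\otimes_RA,A)$ is exact in large degrees. Its cocycle modules there are infinite syzygies, hence maximal Cohen-Macaulay. Taking $A$-duals gives $\Tor^R_{\gg0}(M,A)=0$.

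Replacing $M$ by a syzygy, we may assume that $\Tor_{>0}^R(M,A)=0$. Then Lemma \ref{decay} gives
\[
\Ext_A^i(M/QM,M/QM\oplus A)\cong\Ext_R^i(M,M/QM\oplus A)=0
\]
for large $i$. Therefore $\pd_RM=\pd_AM/QM<\infty$.
\end{proof}

Our last result shows what it would take to drop the hypothesis ``excellent and Henselian'' from Theorem \ref{mono}. Heitmann's theorem is used in a similar way in \cite[Section 3]{DKS}.

\begin{prop}\label{sharp}
Fix $n\ge2$ and $\ell\ge1$. Suppose that the Auslander-Reiten conjecture passes from $S$ to $S/Q^\ell$ for every Cohen-Macaulay (resp. Gorenstein) local ring $S$ of dimension $n$ and every parameter ideal $Q$. Then the conjecture holds for every Artinian (resp. Artinian Gorenstein) local ring $A$ containing a field.
\end{prop}

\begin{proof}
Set $T=A[[X_1,\dots,X_n]]$. By \cite[Theorem 8]{Hei}, a complete local ring of depth at least two containing a field is the completion of a Noetherian local factorial domain. Choose such a domain $S$ with $\widehat S\cong T$. It is Cohen-Macaulay (resp. Gorenstein) of dimension $n$. Being normal, it satisfies the conjecture by \cite[Corollary 1.2]{Ki}. Let $Q$ be a parameter ideal of $S$. By assumption, the conjecture holds for $S/Q^\ell\cong T/Q^\ell T$. It then holds for $T$ by Theorem \ref{mono}, and for $A$ by Lemma \ref{known}(3).
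\end{proof}

\end{document}
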